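# A Sharp Photoluminescence Test of Coherent Spin Transfer in Chiral Coupled Quantum Dots

Claude

*Autonomous unpublished manuscript*

## Abstract

Field-dependent photoluminescence (PL) lifetimes in chirally linked quantum dots (QDs) have been read as a sign that chiral-induced spin selectivity (CISS) preserves the spin phase. A linker that erases the phase can give the same signal. Here we derive a test that no such linker can pass. If every link measures the spin and prepares it anew, the normalized Fourier component at frequency Ω of the PL emitted after N transfers is at most [1/2 + (3√3/8)k/Ω]^(N+1). The rate k bounds escape and spin relaxation in a dot. The limit holds for arbitrary static disorder, loss, network geometry and detection, and both constants are optimal. We extend it to d-level carriers and to a form involving only decay rates. Coherent spin filters exceed the limit by a factor that grows exponentially with N, so a static magnet and a photon-arrival histogram can certify coherent transfer.

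## Introduction

Electron spins in colloidal QDs can stay coherent at room temperature, and molecular bridges can carry a precessing spin signal from one dot to another [1]. Whether such a bridge transmits a quantum state, or only classical information about it, decides its use in quantum devices.

Chiral bridges make this question acute. Through the CISS effect they transmit one spin orientation in preference to the other [2]. They may do so by weighting two amplitudes while keeping their relative phase, or by measuring the spin. Both mechanisms give the same spin polarization.

Fridman et al. [3] studied three layers of CdSe QDs joined by chiral peptides. They found that the helicity-dependent PL lifetime varies with the strength and direction of a magnetic field. They modeled this by precession combined with two spin-dependent lifetimes, and inferred that the selective step preserves phase. Two later proposals address the linker directly, using gate-defined dots. Poonia [4] separates a spin rotation from a Hermitian filter through the Dzyaloshinskii–Moriya exchange. Miglani et al. [5] give observables that fix the parameters of a filter–dephasing–rotation channel in spin shuttling. Both work within a specified family of channels.

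Quantum benchmarks instead exclude all measure-and-prepare channels, by sending chosen states through a device [6,7]. For states of unknown phase, the classical retention factor is 1/2 for a qubit [6,8], and optimal d-level phase estimation gives cos[π/(d+1)] [9]. These results do not apply directly to a QD film. There the transfer times are random and spin dependent, most carriers are lost, and neither the input nor the output of a link is controlled.

In this work, we obtain a benchmark for that setting. Each stay in a dot is treated as the waiting time of a small quantum clock [10]. We prove a sharp bound on its Fourier transform and show that the bound multiplies across incoherent links. As in randomized benchmarking [11], repetition then overcomes imperfect preparation and readout. The work is analytical, and no measurements or simulations are reported.

## Methods

A single carrier moves on a finite network of dots. Its spin in dot j is described by a 2×2 matrix ρ_j whose trace is the occupation. With ħ = 1,

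$$\dot\rho_j=-i[H_j,\rho_j]-\tfrac12\{\Gamma_j,\rho_j\}+\mathcal D_j\rho_j+\sum_l\Phi_{jl}(\rho_l),\qquad I(t)=\sum_j\operatorname{Tr}E_j\rho_j(t).\tag{1}$$

All coefficients are time independent and may differ from dot to dot:

- H_j is any Hamiltonian, including the applied field, g-factor anisotropy and frozen nuclear fields.
- The completely positive map Φ_jl describes transfer from l to j.
- Γ_j > 0 is the total escape operator, in Haberkorn form [12]. The part Γ_j − Σ_l Φ†_lj(1) ≥ 0 is recombination and other loss.
- 𝒟_j is any Lindblad spin relaxation.
- E_j ≥ 0 describes the detection of emitted light, with or without a polarizer.

The initial state is arbitrary, and a film is any statistical mixture of such networks.

We call a link **incoherent** if

$$\Phi(\rho)=\sum_a\langle v_a|\rho|v_a\rangle\,|u_a\rangle\langle u_a|\tag{2}$$

for some vectors u_a and v_a. These are exactly the measure-and-prepare, or entanglement-breaking, maps [13]. They may be spin selective along any axis.

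The usual CISS link with axis z, as in Ref. [5], is

$$\Phi(\rho)=k_h\begin{pmatrix}(1+P)\rho_{\uparrow\uparrow}&\eta\,\rho_{\uparrow\downarrow}\\ \bar\eta\,\rho_{\downarrow\uparrow}&(1-P)\rho_{\downarrow\downarrow}\end{pmatrix},\qquad|\eta|^2\le1-P^2.\tag{3}$$

Here k_h is the hopping rate, P the selectivity and η the transmitted coherence. The partial transpose of its Choi matrix has the eigenvalue −k_h|η|, so this link is incoherent only for η = 0. We use Eq. (3) for examples. The bounds do not assume it.

Each dot is assigned the rate

$$k_j=\tfrac12\operatorname{Tr}\Gamma_j+\tfrac12R_j,$$

where R_j is the sum of the three Bloch relaxation rates (1/T₁ + 2/T₂ in the axial case). The observable is the modulation of the arrival-time histogram,

$$V(\Omega)=\frac{|F(\Omega)|}{F(0)},\qquad F(\Omega)=\int_0^\infty e^{-i\Omega t}I(t)\,dt,\qquad 0<F(0)<\infty.$$

A slow decay multiplied by a fully modulated beat, 1 + cos Ωt, has V ≈ 1/2.

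## Results

The lifetime of a dot that the carrier leaves irreversibly contains no information about η. In Eq. (1), the link enters that dot only through Φ†(1) = k_h(1 + Pσ_z). The decay curves for η = 0 and for maximal η therefore coincide at every field and helicity. The model of Ref. [3] likewise describes the link only by two lifetimes, so agreement with it tests precession within a dot. Beats behind the link are not sufficient either, since they survive at η = 0 (Eq. (7) below). Their size, however, is limited.

**Theorem 1 (incoherent limit).** *Suppose that every link is incoherent and that k_j ≤ k for all dots. Let w_n be the fraction of detected photons whose carrier crossed exactly n links. For every Ω > 0,*

$$V(\Omega)\le\sum_nw_n\,g^{\,n+1},\qquad g=\min\Big\{1,\ \frac12+\frac{3\sqrt3}{8}\,\frac k\Omega\Big\}.\tag{4}$$

*In particular, V ≤ g^(N+1) if every detected carrier crosses at least N links. For each N, neither 1/2 nor 3√3/8 can be lowered.*

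In a film graded by dot size, the color of the emission selects N. No g-factor, molecular orientation, initial polarization or detection efficiency enters the bound.

Excitons have more than two levels, and the limit extends to them.

**Theorem 2 (d levels).** *Let each dot have d levels and let every link have the form (2). Let any relaxation consist of rank-one jumps, with their rates included in Γ_j, and let Tr Γ_j ≤ dk. Then Eq. (4) holds with*

$$g=\min\Big\{1,\ \cos\frac{\pi}{d+1}+\frac{4dk}{\Omega}\Big\},\tag{5}$$

*and the constant cos[π/(d+1)] is optimal.*

When carriers hop repeatedly, the test can be stated through decay rates alone.

**Corollary (lifetime form).** *In the setting of Theorem 1, let every spin state in every dot hop at a rate of at least k_min and recombine at a rate of at least k_r. Then any term t^m e^(−γt) cos(Ωt + ϑ), Ω > 0, in the PL of a finite network obeys*

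$$\gamma\ge k_r+(1-g)\,k_{\min}.\tag{6}$$

Coherent links violate these limits. Consider N + 1 dots joined in a one-way chain by links (3), with a field along x giving Larmor frequency ω. Each dot has spin-averaged escape rate k₀ and isotropic spin relaxation time T₂. Escape is spin independent apart from the links. The first dot is prepared with polarization p > 0 along z. The last is detected with E ∝ 1 + aσ_z, where a > 0.

**Theorem 3 (violation).** *With Q = k₀T₂/(1 + k₀T₂), as ω → ∞ at fixed N,*

$$V(\omega)=\frac{pa}{2}\,Q^{N+1}\Big(\frac{1+\operatorname{Re}\eta}{2}\Big)^{N}+O(\omega^{-1}).\tag{7}$$

The ratio of this value to the limit g^(N+1) tends to paQ[Q(1 + Re η)]^N. It grows exponentially with N whenever

$$k_0T_2\operatorname{Re}\eta>1.$$

A sufficiently long chain in a sufficiently strong field then violates Eq. (4), however small p and a are. For real η ≥ 0 and negligible relaxation, the test therefore detects every filter that is not entanglement breaking.

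A single link at finite field can suffice. Take k₀ = k_h = k, ω = 10k, P = 0.6, p = a = 1 and no relaxation. The closed form (13) below gives:

| Case | V(ω) |
|---|---|
| Fully coherent filter, η = 0.8 | 0.445 |
| Limit g² for all incoherent links | 0.319 |
| Incoherent filter, η = 0 | 0.255 |

The two filters give identical donor lifetimes. For k = 1 ns⁻¹ and a g-factor of 1.5, this field is about 760 G, within the range used in Ref. [3].

## Discussion and model

The proofs rest on a bound for one stay in one dot.

**Lemma.** *Let f(t) = ⟨v|exp[(−iH − Γ/2)t]|u⟩ on a d-level system with Γ > 0 and Tr Γ ≤ dk. Then*

$$\Big|\int_0^\infty e^{-i\Omega t}|f|^2dt\Big|\le g\int_0^\infty|f|^2dt,$$

*with g from Eq. (5), or from Eq. (4) if d = 2.*

**Reduction to a matrix equation.** Since g increases with k, we may take Tr Γ = dk. The function f solves the order-d differential equation given by the characteristic polynomial of −iH − Γ/2. Let 𝒦 ⊂ L²(0,∞) be its d-dimensional solution space. Define operators on 𝒦 by

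$$A=\frac d{dt},\qquad\langle f_1,Gf_2\rangle=\overline{f_1(0)}f_2(0),\qquad\langle f_1,Tf_2\rangle=\int_0^\infty e^{-i\Omega t}\,\overline{f_1}f_2\,dt.$$

We must bound |⟨f,Tf⟩| for unit f. Clearly ‖T‖ ≤ 1, and G is positive with rank one.

Integration by parts gives A + A† = −G and A†T + TA = iΩT − G. The first identity lets us write A = −iM − G/2 with M Hermitian. It also gives Tr G = −2 Re Tr A = dk. The second becomes

$$i\Omega T-i[M,T]+\tfrac12\{G,T\}=G.\tag{8}$$

**General d.** Work in an eigenbasis of M with eigenvalues ε₁ ≥ … ≥ ε_d. Equation (8) reads

$$i(\Omega-\varepsilon_m+\varepsilon_n)T_{mn}=Y_{mn},\qquad Y=\tfrac12\{G,1-T\}.$$

The Hilbert–Schmidt norm of Y is at most 2dk. For m ≥ n the prefactor has modulus at least Ω. The lower triangular part of T, including the diagonal, therefore has norm at most δ = 2dk/Ω.

The remainder T₊ satisfies (T₊)^d = 0 and ‖T₊‖ ≤ 1 + δ. The Haagerup–de la Harpe inequality [14] states that X^d = 0 implies |⟨f,Xf⟩| ≤ ‖X‖ cos[π/(d+1)] for unit f. Hence |⟨f,Tf⟩| ≤ (1 + δ)cos[π/(d+1)] + δ, which gives Eq. (5).

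**Two levels.** Set k = 1, x = Ω, z = 1 + ix and κ = 3√3/8. For x ≤ 2κ we have g = 1, so assume x > 2κ. Write

$$G=1+\mathbf n\cdot\boldsymbol\sigma,\qquad M=\tfrac12\mathbf b\cdot\boldsymbol\sigma+\text{const},\qquad T=t_0+\mathbf t\cdot\boldsymbol\sigma,$$

with **n**, **b** real and |**n**| = 1. Dot products below involve no conjugation. Equation (8) becomes

$$zt_0+\mathbf n\cdot\mathbf t=1,\qquad z\mathbf t+\mathbf b\times\mathbf t=(1-t_0)\mathbf n.\tag{9}$$

Let **r** solve z**r** + **b**×**r** = **n**, and put φ = **n**·**r**. Taking the dot product of this equation with **r** and with its conjugate gives

$$\mathbf r\cdot\mathbf r=\varphi/z,\qquad|\mathbf r|^2=\operatorname{Re}\varphi>0.$$

If α is the angle between **n** and **b**, then

$$\frac\varphi z=\frac{\cos^2\alpha}{z^2}+\frac{\sin^2\alpha}{z^2+|\mathbf b|^2}.$$

Both denominators have imaginary part 2x. Inversion maps the half-plane Im ξ ≥ 2x onto a disk with the boundary point 0 removed, and this set is convex. Therefore

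$$\xi:=z/\varphi=1+u+iy\qquad\text{has}\qquad y\ge2x,$$

where u and y are real. Solving Eq. (9) and setting **v** = iξ**r** gives

$$T=\frac{\xi-z+x\,\mathbf v\cdot\boldsymbol\sigma}{z(\xi-1)},\qquad|\mathbf v|^2=1+u+xy,\qquad\mathbf v\cdot\mathbf v=-\xi.\tag{10}$$

Let f be a unit vector with Bloch vector **e**. Choose ψ so that e^(−iψ)(ξ − z + x**v**·**e**) is real and nonnegative, and write C = cos ψ, S = sin ψ. By Eq. (10),

$$W:=|\operatorname{Re}(e^{-i\psi}\mathbf v)|^2=(1+u)S^2+y\big(\tfrac x2-SC\big).$$

Using x√W ≤ (x² + W)/2 and then y ≥ 2x,

$$\begin{aligned}|z|\,|\xi-1|\,|\langle f,Tf\rangle|&\le uC+(y-x)S+x\sqrt W\\&\le u\big(C+\tfrac12S^2\big)+y\big(S+\tfrac x4-\tfrac12SC\big)+\tfrac12(x-S)^2\\&\le u\mu+y\nu,\end{aligned}$$

where

$$\mu=C+\frac{S^2}2,\qquad\nu=\frac x2+\frac{S(1-C)}2+\frac{S^2}{4x}.$$

Since |ξ − 1|² = u² + y², the Cauchy–Schwarz inequality gives

$$|\langle f,Tf\rangle|^2\le(\mu^2+\nu^2)/|z|^2.\tag{11}$$

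Put h = |S|(1 − C)/2. Then h² = (1 − C)³(1 + C)/4 is largest at C = −1/2, so h ≤ κ. Consequently

$$\nu^2\le\Big(\frac x2+h\Big)^2+\frac{S^2}4+\frac\kappa x+\frac{\kappa^2}{x^2},$$

whereas

$$|z|^2g^2=\Big(\frac x2+\kappa\Big)^2+\frac14+\frac\kappa x+\frac{\kappa^2}{x^2}.$$

Subtracting, and using x > 2κ ≥ κ + h,

$$\begin{aligned}|z|^2g^2-\mu^2-\nu^2&\ge(\kappa-h)(x+\kappa+h)+\tfrac14C^2-\mu^2\\&\ge2(\kappa^2-h^2)+\tfrac14C^2-\mu^2\\&=\tfrac14\Big[\big(C^2-\tfrac12\big)^2+\tfrac18\Big]>0.\end{aligned}$$

With Eq. (11), this proves the lemma. ∎

**Proof of Theorems 1 and 2.** We first reduce qubit relaxation to rank-one jumps. Write 𝒟_j with traceless jump operators L, which only shifts H_j. Taking the trace of the generator gives R_j = 2Σ Tr L†L.

Replace each L by the pair (L ± λ)/√2, where λ² = −det L. The dissipator is unchanged, and both new operators are singular, so they have rank at most one. They add L†L + |λ|² to the escape operator. Half the trace of this addition is ½Tr L†L + |det L| ≤ Tr L†L. The enlarged escape operator thus has trace at most 2k_j. For Theorem 2, the corresponding property is assumed.

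Now decompose the initial state and each E_j into rank-one terms, and expand Eq. (1) in the number of jumps. Every jump has rank one, by Eq. (2) and the previous step, so the state after a jump does not depend on when it occurred. It follows that I(t) is a sum over paths of convolutions

$$|f_0|^2*|f_1|^2*\dots*|f_m|^2,\tag{12}$$

with each f_i of the form in the lemma. All terms are nonnegative, and their integrals sum to F(0).

A path that crosses n links has at least n + 1 factors, and their Fourier transforms multiply. The transform of that path therefore has modulus at most g^(n+1) times its integral. Summing over paths and over the mixture gives Eq. (4).

For optimality, take a chain of ideal polarizers, with Γ = k, H = Ωσ_x/2 and Φ(ρ) = k⟨v|ρ|v⟩|u⟩⟨u|. Prepare u and detect v. Choose u and v in the yz plane so that |f|² ∝ e^(−kt)[1 + cos(Ωt + θ)]. With x = Ω/k, each dot contributes the factor

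$$\frac{\Big|\frac1{1+ix}+\frac{e^{i\theta}}2+\frac{e^{-i\theta}}{2(1+2ix)}\Big|}{1+\operatorname{Re}\frac{e^{i\theta}}{1-ix}}=\frac12-\frac{\sin\theta\,(1+\cos\theta)}{2x}+O(x^{-2}).$$

At θ = −π/3 this is 1/2 + κ/x + O(x⁻²), and V is its (N+1)th power.

For d levels spaced by Ω, choose

$$f\propto e^{-kt/2}\sum_{m=1}^d\sin\frac{\pi m}{d+1}\,e^{-im\Omega t}.$$

The factor then tends to cos[π/(d+1)] as Ω/k → ∞. ∎

**Proof of the corollary.** Put γ₀ = k_r + (1 − g)k_min. Let I_n be the contribution of paths with n crossings, and let a hat denote the Laplace transform.

For −γ₀ < s ≤ 0, multiplication by e^(−st) lowers every escape rate in Eq. (12) by |s| and leaves it positive. The lemma gives |Î_n(s + iΩ)| ≤ g^(n+1) Î_n(s).

The sum Σ gⁿI_n(t) is the PL of the same network with each Φ replaced by gΦ and each Γ_j unchanged. The total population of that network decays at least as fast as e^(−γ₀t). Hence Σ Î_n(s + iΩ) converges absolutely.

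A slight increase of g makes the convergence uniform in a neighborhood of each such point. The series therefore continues Î analytically from the right half-plane along this segment. A term with γ < γ₀ would place a pole on the segment, which is impossible. ∎

**Proof of Theorem 3.** Write ρ = (s₀ + **s**·**σ**)/2. The quantity F(Ω) is a product of N + 1 dot resolvents and N link maps. The precession generator has eigenvalues 0, 0 and ±iω. As ω → ∞, block inversion restricts each resolvent to the resonant eigenspace, with error O(1/ω).

At Ω = 0 this space is spanned by s₀ and s_x. Only s₀ is prepared and detected. Each dot contributes 1/k₀ and each link contributes k_h.

At Ω = ω the space is one circular vector in the yz plane. Each dot contributes 1/(k₀ + 1/T₂). Each link contributes the mean of its zz and yy entries, k_h(1 + Re η)/2. Preparation and detection together contribute pa/2. The ratio of the two products is Eq. (7). ∎

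For the tabulated example, set k = 1 and z = 1 + iΩ. The transformed donor components obey

$$zs_0+Ps_z=1,\qquad zs_z+Ps_0-\omega s_y=1,\qquad zs_y+\omega s_z=0.$$

Thus s_z = (z − P)/(z² + ω² − P²) and s₀ = (1 − Ps_z)/z. Applying the link, with η real, and then the acceptor resolvent gives

$$F(\Omega)\propto\frac{s_0+Ps_z}{z}+\frac{P+(z-P^2-\eta\omega^2/z)\,s_z}{z^2+\omega^2}.\tag{13}$$

**Other geometries.** The same strong-field reduction applies to two identical dots that exchange a carrier through links (3). Their symmetric beat decays at the rate k_r + 1/T₂ + k_h(1 − Re η)/2. Since k_min = k_h(1 − |P|), this violates Eq. (6) at high field when Re η > |P| + 2/(k_hT₂).

The Hermitian filter of Ref. [4] has η = √(1 − P²). It gives no Dzyaloshinskii–Moriya signal, but for |P| < 1 it is detected by Theorem 3. A pure spin rotation (P = 0, |η| = 1) commutes with a field along z. With transverse preparation and detection, its factor per link in Eq. (7) becomes 1, so it is detected as well.

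**Application to graded films.** A polarizer is not essential. Suppose that the terminal dot decays at a spin-independent rate k_N and is detected without polarization analysis. Its factor in Eq. (12) is then exactly k_N/(k_N + iΩ), and the test becomes

$$V(\Omega)\sqrt{1+\Omega^2/k_N^2}\le g^N.$$

The last chiral link now acts as the analyzer, with a = P. For three layers, as in Ref. [3], Eq. (7) gives a strong-field violation when p|P|Q²(1 + Re η) > 1. For a fully coherent filter with P = √3/2, the left side is about 1.30 pQ².

Timing jitter multiplies V by a factor no larger than one, so it cannot produce a false violation. From J independent arrival times t_i, V is estimated by |Σ e^(−iΩt_i)|/J. For a frequency fixed in advance, Hoeffding's inequality bounds the probability of an error larger than Δ by 4exp(−JΔ²/4).

**Limitations.** The test assumes the Markovian single-carrier dynamics of Eq. (1), and it needs independent knowledge of N, d and k. The bound on k cannot be dropped, because aligned incoherent filters that act before the spin precesses transmit σ_z unchanged.

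A fraction ε of the photons may come from directly excited acceptors or from dots faster than k. The path sum then gives V ≤ ε + (1 − ε)g^(N+1). Direct excitation matters in the geometry of Ref. [3] and must be subtracted or included in ε.

A violation shows that at least one link is not entanglement breaking. Attributing its selectivity to chirality still requires comparing enantiomers. Reference [3] reports no clean beats in its raw decay curves, and we make no claim that those samples pass the test.

## Summary

Lifetime modulation can reveal spin precession in a QD, but it does not determine whether a chiral linker preserves the spin phase. The modulation of the transferred PL can certify this. Each incoherent link lowers the attainable modulation by a factor 1/2 + (3√3/8)k/Ω, with optimal constants, for any static disorder or loss. In a strong transverse field, a filter with coherence η retains (1 + Re η)/2 per link. The gap widens exponentially with the number of layers and can be probed by photon counting in a static field.
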